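\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\def\eps{\varepsilon}
\def\Ndb{\mathbb N}
\def\Rdb{\mathbb R}
\def\Cdb{\mathbb C}
\def\I{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Lipschitz retracts and operator ideals]{Lipschitz retracts of Banach
spaces and approximation by operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the approximation property associated with any operator ideal is
a Lipschitz invariant of separable Banach spaces, and so is its bounded
version. Separability can be dropped when the ideal consists of weakly compact
operators, but an example shows that it cannot be dropped in general. As an
application of the method, we construct a separable Banach space $V$ such that
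a Banach space admitting $V$ as a Lipschitz retract must contain a linear copy
of every separable Banach space.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Our subject is the linear information carried by the Lipschitz structure of a
Banach space. In 1982, S.~Heinrich and P.~Mankiewicz \cite{HM} showed that two
Lipschitz isomorphic separable dual spaces are isomorphic to complemented
subspaces of each other. No such statement holds for general separable spaces.
Indeed, it was recently shown that Lipschitz isomorphic separable spaces need
not be linearly isomorphic \cite{O1}, and that a separable space $Y$ without a
linear copy of $c_0$ can be Lipschitz isomorphic to $Y\oplus c_0$ \cite{O2}.
Approximation properties behave better. G.~Godefroy and N.J.~Kalton \cite{GK}
proved in 2003 that the bounded approximation property is a Lipschitz
invariant, and the recent preprint \cite{AP} does the same for the
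approximation property and for the compact and bounded compact approximation
properties. Now every operator ideal has its own approximation property (see
\cite{BB}), and G.~Choi and M.~Jung \cite{CJ} obtained partial extensions of
the work of Godefroy and Kalton to this setting. To our knowledge, the
Lipschitz invariance of these properties has remained open, already for the
ideal of weakly compact operators. Our main result is that it holds for every
operator ideal in the class of separable spaces, and for every ideal of weakly
compact operators in the class of all Banach spaces.

The results of \cite{GK} and \cite{AP} rest on the transfer of an approximation
property from a space to its Lipschitz-free space. We do not use free spaces.
We keep from \cite{GK} the integration over a Hilbert cube, which we apply to a
Lipschitz map and to its left inverse before differentiating them (this way of
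smoothing also appears in M.~Johanis \cite{J}). The closest earlier argument is
due to W.B.~Johnson, B.~Maurey and G.~Schechtman \cite{JMS}. By averaging
derivatives, they turned a Lipschitz factorization through $Y$ into a linear
factorization through $L_1(Y)$, for operators from a finite dimensional space
into a space with the Radon-Nikod\'ym property. We only ask for an approximate
factorization. In return, our operators are defined on the whole space, and
neither the Radon-Nikod\'ym property nor a bidual is involved.

Section 2 contains this linearization. The invariance theorems are proved in
section 3. In section 4 we combine the space of A.M.~Davie \cite{D} with the
method of I.~Aharoni and J.~Lindenstrauss \cite{AL}, and show that
approximation by operators with separable range is not a Lipschitz invariant.

The last section uses the failure of approximation to produce linear
embeddings. By \cite{GK}, a Banach space containing an isometric copy of
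$C([0,1])$ contains every separable Banach space linearly. The obvious
Lipschitz analogue is false even for retracts, since $C([0,1])$ is a Lipschitz
retract of $c_0$ by the theorems of I.~Aharoni \cite{A} and J.~Lindenstrauss
\cite{L}. We show that it becomes true when $C([0,1])$ is replaced by a
suitable separable space without the approximation property.

\section{Preliminary results}\label{prelim}

Banach spaces are real, their subspaces are closed, and operators are linear
and bounded. The Lipschitz constant of a map $f$ is written $\|f\|_L$. We call
$X$ a {\it $D$-Lipschitz retract} of $Y$ if there are Lipschitz maps
$f:X\to Y$ and $g:Y\to X$ with $g\circ f=Id_X$ and $\|f\|_L\|g\|_L\le D$. Two
Lipschitz isomorphic spaces are Lipschitz retracts of each other.

Let $E,F$ be Banach spaces and $E_0$ a subspace of $E$. A Lipschitz map
$\psi:E\to F$ will be called {\it smooth along $E_0$} if the norm limit
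$$\psi'(x)v=\lim_{s\to0}\frac{\psi(x+sv)-\psi(x)}{s}$$
exists for all $x\in E$ and $v\in E_0$, is linear in $v$, and is continuous in
$x$ for each fixed $v$. Then $\psi'(x)$ is an operator from $E_0$ to $F$ of
norm at most $\|\psi\|_L$.

The next lemma is essentially contained in \cite{GK} and \cite{J}. We equip
$H=[0,1]^{\Ndb}$ with the product Lebesgue measure.

\begin{Lem}\label{smooth}
Let $\varphi:E\to F$ be Lipschitz. Let $(v_n)$ be a sequence in $E$ with closed
linear span $E_0$ and $\sum\|v_n\|\le\eps$. Then
$$\psi(x)=\int_H\varphi\Big(x+\sum_n t_nv_n\Big)\,dt$$
is smooth along $E_0$. Moreover $\|\psi\|_L\le\|\varphi\|_L$ and
$\|\psi(x)-\varphi(x)\|\le\eps\|\varphi\|_L$ for all $x\in E$.
\end{Lem}

\begin{proof}
The two estimates are immediate. Fix $n$ and put
$h(x)=\int_H\varphi(x+\sum_{k\ne n}t_kv_k)\,dt$. Then
$\psi(x+sv_n)=\int_s^{s+1}h(x+rv_n)\,dr$. So $\psi'(x)v_n$ exists and equals
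$h(x+v_n)-h(x)$, which is continuous in $x$. It follows that all the maps
$(s_1,\dots,s_n)\mapsto\psi(x+\sum_{k\le n}s_kv_k)$ are of class $C^1$. This
gives the required properties for $v$ in the linear span of $(v_n)$. They pass
to its closure, because the difference quotients are
$\|\varphi\|_L$-Lipschitz functions of $v$.
\end{proof}

For non separable spaces we shall have to extend these derivatives.

\begin{Lem}\label{extend}
Let $\psi:E\to F$ be smooth along a separable subspace $E_0$, let $x\in E$ and
$A=\psi'(x)$.

{\rm (i)} Let $E_1\supset E_0$ be a separable subspace of $E$, $C$ a compact
subset of $E_0$ and $\eta>0$. There is an operator $\tilde A:E_1\to F$ with
$\|\tilde A\|\le\|\psi\|_L$ and $\|\tilde Av-Av\|\le\eta$ for $v\in C$.

{\rm (ii)} If $S:F\to F$ is weakly compact, then $SA$ extends to an operator
from $E$ to $F$ of norm at most $\|S\|\,\|\psi\|_L$.
\end{Lem}

\begin{proof}
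(i) Apply Lemma \ref{smooth} to $\psi$ and to a sequence $(v_n)$ with closed
linear span $E_1$ and $\sum\|v_n\|\le\eps$. Let $\tilde A$ be the derivative at
$x$ of the resulting map. By dominated convergence,
$$\forall v\in E_0\ \ \tilde Av=\int_H\psi'\Big(x+\sum_nt_nv_n\Big)v\,dt.$$
This tends to $Av$ as $\eps\to0$. Since $\|\tilde A\|\le\|\psi\|_L$, the
convergence is uniform on $C$.

(ii) Direct the triples $(E_1,C,\eta)$ by increasing $E_1$ and $C$ and
decreasing $\eta$, and take an ultrafilter containing the tails. Given
$v\in E$, the vector $S\tilde Av$ is eventually defined, and it stays in the
weakly compact set $\|\psi\|_L\|v\|\,\overline{S(B_F)}$. Its weak limit along
the ultrafilter defines the extension.
\end{proof}

All our results depend on the following linearization.

\begin{Thm}\label{linear}
Let $f:X\to Y$ and $g:Y\to X$ be Lipschitz maps with $g\circ f=Id_X$. Let
$X_0\subset X$ and $Y_0\subset Y$ be separable subspaces with
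$f(X_0)\subset Y_0$. For every compact set $K\subset X_0$ and every $\eps>0$,
there are finitely many operators $A_i:X_0\to Y_0$ and $B_i:Y_0\to X$, and
weights $c_i\ge0$ of sum $1$, such that $\|A_i\|\le\|f\|_L$,
$\|B_i\|\le\|g\|_L$ and
\begin{equation}\label{convex}
\forall x\in K\ \ \Big\|x-\sum_ic_iB_iA_ix\Big\|\le\eps.
\end{equation}
Moreover, the $A_i$ are derivatives of a map $f_1:X\to Y$ which is smooth along
$X_0$, and the $B_i$ are derivatives of a map $g_1:Y\to X$ which is smooth
along $Y_0$, with $\|f_1\|_L\le\|f\|_L$ and $\|g_1\|_L\le\|g\|_L$.
\end{Thm}

\begin{proof}
Let $D=\|f\|_L\|g\|_L$ and $\eta=\eps/(D+4)$. We apply Lemma \ref{smooth} to
$f$ and $X_0$, and to $g$ and $Y_0$. This gives maps $f_1$ and $g_1$ as in the
last sentence of the statement. We take them so close to $f$ and $g$ that
$h=g_1\circ f_1$ satisfies $\|h(x)-x\|\le\eta$ for all $x\in X$.

Since $f_1(X_0)\subset Y_0$, the operator $f_1'(x)$ has its range in $Y_0$ when
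$x\in X_0$. For $x,v\in X_0$ we have $f_1(x+sv)=f_1(x)+sf_1'(x)v+o(s)$. As
$g_1$ is Lipschitz, we deduce that
$$h'(x)v=g_1'(f_1(x))\,f_1'(x)v.$$
This is a continuous function of $x\in X_0$.

Let $\{x_1,\dots,x_n\}$ be an $\eta$-net of $K$, and define
$$\forall v\in X_0\ \ Tv=\int_{[0,1]^n}h'\Big(\sum_kt_kx_k\Big)v\,dt.$$
Integrating first in $t_j$, we get
$$Tx_j=\int_{[0,1]^n}\Big[h\Big(x_j+\sum_{k\ne j}t_kx_k\Big)
-h\Big(\sum_{k\ne j}t_kx_k\Big)\Big]dt.$$
Hence $\|Tx_j-x_j\|\le2\eta$. A fine enough Riemann sum for $T$ is an operator
$T_1=\sum c_iB_iA_i$ of the required form with $\|T_1x_j-x_j\|\le3\eta$ for all
$j$. Since $\|T_1\|\le D$, we have $\|T_1x-x\|\le3\eta+(D+1)\eta=\eps$ on $K$.
\end{proof}

\section{Approximation properties of Lipschitz retracts}\label{ideals}

An {\it operator ideal} $\I$ assigns to each pair of Banach spaces a linear
space of operators containing those of finite rank, in such a way that
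$BSA\in\I$ whenever $S\in\I$ and $A,B$ are operators for which the product is
defined. We do not assume that $\I$ is closed. The space $X$ has the
{\it $\I$-approximation property} ($\I$-AP) if for every compact set
$K\subset X$ and every $\eps>0$ there is $S:X\to X$ in $\I$ with
$\|Sx-x\|\le\eps$ on $K$. It has the {\it $\lambda$-bounded} $\I$-AP if one can
also require $\|S\|\le\lambda$, and the {\it bounded} $\I$-AP if this holds for
some $\lambda$.

Here is our main theorem.

\begin{Thm}\label{main}
Let $\I$ be an operator ideal and let $X$ be a $D$-Lipschitz retract of $Y$.
Assume that one of the following holds:

{\rm (a)} $X$ and $Y$ are separable;

{\rm (b)} every operator in $\I$ is weakly compact.

\noindent If $Y$ has the $\I$-AP, then so does $X$. If $Y$ has the
$\lambda$-bounded $\I$-AP, then $X$ has the $D\lambda$-bounded $\I$-AP in case
{\rm (a)}, and the $D\lambda^3$-bounded $\I$-AP in case {\rm (b)}.
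\end{Thm}

\begin{proof}
Let $f$ and $g$ be as in the definition of a $D$-Lipschitz retract. Fix a
compact set $K\subset X$ and $\eps>0$, and put $\eta=\eps/(1+\|g\|_L)$.

(a) We use Theorem \ref{linear} with $X_0=X$ and $Y_0=Y$. The set
$C=\bigcup_iA_i(K)$ is compact, so there is $S:Y\to Y$ in $\I$ with
$\|Sy-y\|\le\eta$ on $C$. Then $T=\sum c_iB_iSA_i$ belongs to $\I$ and
$\|T\|\le D\|S\|$. By (\ref{convex}), $\|Tx-x\|\le2\eps$ on $K$.

(b) Let $X_0$ and $Y_0$ be the closed linear spans of $K$ and of $f(X_0)$. We
use Theorem \ref{linear} and put again $C=\bigcup_iA_i(K)$. Approximating the
identity of $Y$ successively on $C$, on $S_1(C)$ and on $S_2S_1(C)$, we find
$S_1,S_2,S_3$ in $\I$ such that
\begin{equation}\label{three}
\forall y\in C\ \ \|S_3S_2S_1y-y\|\le\eta.
\end{equation}
The operators $S_1$ and $S_3$ will make up for the fact that $A_i$ and $B_i$
are only defined on separable subspaces.

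By Lemma \ref{extend}(ii), $S_1A_i$ extends to an operator $\hat A_i:X\to Y$
with $\|\hat A_i\|\le\|S_1\|\,\|f\|_L$. The space $W=\overline{S_3(Y)}$ is
weakly compactly generated. By the theorem of Amir and Lindenstrauss
\cite{AmL}, each separable subset of such a space lies in the range of a
contractive projection with separable range. Let $P$ be such a projection on
$W$, whose range contains $S_3S_2S_1(C)$. Let $Y_1$ be the closed linear span
of $Y_0\cup P(W)$. It is separable, and we regard $PS_3$ as an operator from
$Y$ to $Y_1$. By Lemma \ref{extend}(i), there are operators
$\tilde B_i:Y_1\to X$ with $\|\tilde B_i\|\le\|g\|_L$ and
$\|\tilde B_iy-B_iy\|\le\eta$ on $C$. We set
$$T=\sum_ic_i\,\tilde B_i\,(PS_3)\,S_2\,\hat A_i.$$
This operator on $X$ belongs to $\I$ because $S_2$ does, and
$\|T\|\le D\|S_1\|\|S_2\|\|S_3\|$. For $x\in K$ we have
$PS_3S_2\hat A_ix=S_3S_2S_1A_ix$. So (\ref{three}) gives
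$$\Big\|Tx-\sum_ic_iB_iA_ix\Big\|\le\eta\|g\|_L+\eta=\eps,$$
and $\|Tx-x\|\le2\eps$ by (\ref{convex}).
\end{proof}

For the finite rank operators and the compact operators, case (b) gives back
the invariance results of \cite{GK} and \cite{AP}. The largest ideal that it
covers yields the following.

\begin{Cor}
Let $X$ and $Y$ be Lipschitz isomorphic Banach spaces, of arbitrary density. If
$Id_Y$ is the limit, uniformly on compact sets, of a net (respectively a
bounded net) of weakly compact operators, then so is $Id_X$.
\end{Cor}

\section{A non separable counterexample}\label{nonsep}

We now show that Theorem \ref{main} is false without (a) or (b). The next lemma
records what we need from Davie's construction. Spaces of complex functions are
regarded as real vector spaces.

\begin{Lem}\label{davie}
There are disjoint finite sets $G_k$ $(k\ge0)$ with union $G$, a linear space
$Z_0$ of finitely supported complex functions on $G$ and, for $k\ge1$, finite
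families $(e_j,\alpha_j)_{j\in J_k}$ with $|J_k|\ge2$ and finite sets
$\Phi_k\subset Z_0$, with the following properties.

{\rm (i)} For $j\in J_k$, the function $e_j\in Z_0$ is supported in
$G_{k-1}\cup G_k$ and $\|e_j\|_\infty=1$, and $\alpha_j$ is a linear form on
$\Cdb^G$ with $|\alpha_j(x)|\le\max_{G_k}|x|$. Moreover
$\alpha_j(e_l)=\delta_{jl}$ for $j,l\in J_k$.

{\rm (ii)} Each $\varphi\in\Phi_k$ is supported in
$G_{k-1}\cup G_k\cup G_{k+1}$, and
$\|\varphi\|_\infty\le M(k+1)^{1/2}2^{-k/2}$ for an absolute constant $M$.

{\rm (iii)} Let $\tilde Z$ be the pointwise closure of $Z_0$ in $\Cdb^G$. For a
linear map $T:Z_0\to\tilde Z$, put
$\tr_k(T)=|J_k|^{-1}\sum_{j\in J_k}\alpha_j(Te_j)$. Then
$$|\tr_{k+1}(T)-\tr_k(T)|\le\max_{\varphi\in\Phi_k}\|T\varphi\|_\infty.$$
\end{Lem}

\begin{proof}
Let $G_k$ be an abelian group of order $3\cdot2^k$. Split its characters into
two families $(\sigma^k_m)_{m\le2^k}$ and $(\tau^k_m)_{m\le2^{k+1}}$, and take
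signs $\eps^k_m$. Let $e^k_m$ be equal to $\tau^{k-1}_m$ on $G_{k-1}$, to
$\eps^k_m\sigma^k_m$ on $G_k$ and to $0$ elsewhere. For $s\in G_k$, let
$$\varphi^k_s=2^{-k-1}\sum_m\overline{\tau^k_m(s)}\,e^{k+1}_m
-2^{-k}\sum_m\eps^k_m\overline{\sigma^k_m(s)}\,e^k_m.$$
Davie \cite{D} proved that the splittings and the signs can be chosen so that
$\|\varphi^k_s\|_\infty\le M(k+1)^{1/2}2^{-k/2}$ for all $k$ and $s$.

Let $Z_0$ be the complex linear span of the $e^k_m$, and let $\alpha^k_m(x)$ be
the mean of $\eps^k_m\overline{\sigma^k_m}\,x$ over $G_k$. By the orthogonality
of characters, these forms are biorthogonal to the $e^k_m$, and
$\alpha^{k+1}_m(x)$ is also the mean of $\overline{\tau^k_m}\,x$ over $G_k$
when $x\in Z_0$, hence when $x\in\tilde Z$. So, for a complex linear map
$S:Z_0\to\tilde Z$, the numbers $b_k(S)=2^{-k}\sum_m\alpha^k_m(Se^k_m)$ satisfy
$$b_{k+1}(S)-b_k(S)=\frac1{|G_k|}\sum_{s\in G_k}(S\varphi^k_s)(s).$$
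We take for $(e_j,\alpha_j)_{j\in J_k}$ the pairs
$(e^k_m,\mathrm{Re}\,\alpha^k_m)$ and $(ie^k_m,\mathrm{Im}\,\alpha^k_m)$, and
for $\Phi_k$ the set of all $\varphi^k_s$ and $i\varphi^k_s$. If $T$ is real
linear, then $Sx=\frac12(Tx-iT(ix))$ is complex linear and
$\tr_k(T)=\mathrm{Re}\,b_k(S)$. This gives (iii).
\end{proof}

Let $W$ be a Banach space of functions with $Z_0\subset W\subset\tilde Z$.
Assume that $\|x\|_\infty\le\|x\|$ on $W$, and that $\|x\|\le4\|x\|_\infty$
when $x\in Z_0$ is supported in three consecutive sets $G_k$. Then
$$K_0=\{0\}\cup\{e_j\;;\;j\in J_1\}\cup\bigcup_{k\ge1}k^2\Phi_k$$
is compact in $W$. By (iii), the limit $\tr(T)=\lim_k\tr_k(T)$ exists for every
operator $T$ on $W$. It is linear in $T$, and
\begin{equation}\label{trace}
\tr(Id_W)=1,\qquad|\tr(T)|\le3\sup_{x\in K_0}\|Tx\|.
\end{equation}

We write $\mathcal S$ for the ideal of operators with separable range.

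\begin{Thm}\label{counter}
There is a Banach space $X$ which fails the $\mathcal S$-AP and is Lipschitz
isomorphic to a space with the $1$-bounded $\mathcal S$-AP.
\end{Thm}

\begin{proof}
Let $Z$ be the closure of $Z_0$ in $c_0(G;\Cdb)$. Note that $(e_{j_k})$ is
weakly null in $Z$ for every choice of $j_k\in J_k$. Let $\mathcal D$ be the
set of all sequences $d=(j_k,z^*_k)_{k\ge1}$ such that $j_k\in J_k$, $(z_k^*)$
is weak$^*$ null in $Z^*$ and $\liminf z^*_k(e_{j_k})>1$. The set
$\Gamma=\mathcal D\times\Rdb$ has the cardinality of the continuum. So there
are infinite sets $N_\gamma$ $(\gamma\in\Gamma)$ of positive even integers
whose pairwise intersections are finite.

For $\gamma=(d,r)$ with $d=(j_k,z^*_k)_k$, we write $e^\gamma_k=e_{j_k}$. The
numbers $z^*_k(e^\gamma_l)$ tend to $0$ in each of the variables $k$ and $l$
when the other one is fixed. Passing to an infinite subset of $N_\gamma$, we
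may therefore assume that
\begin{equation}\label{hump}
\forall k\in N_\gamma\qquad z^*_k(e^\gamma_k)\ge1\quad\text{and}\quad
\sum_{l\in N_\gamma\setminus\{k\}}|z^*_k(e^\gamma_l)|\le\frac12.
\end{equation}
Let $w_\gamma=\sum_{k\in N_\gamma}e^\gamma_k$, a pointwise sum of disjointly
supported functions. We define $X$ as the closed linear span of $Z$ and the
$w_\gamma$ in $\ell_\infty(G;\Cdb)$. Then $X\subset\tilde Z$, so
(\ref{trace}) holds for $W=X$.

\medskip We first check that $X$ is Lipschitz isomorphic to
$Z\oplus_\infty c_0(\Gamma)$. The latter space has the $1$-bounded
$\mathcal S$-AP, as one sees by projecting onto countable subsets of $\Gamma$.
Since the $N_\gamma$ are almost disjoint, we have
$\dist(\sum a_\gamma w_\gamma,Z)=\max|a_\gamma|$ for finitely supported $a$.
Hence there is a quotient map $q:X\to c_0(\Gamma)$ with kernel $Z$, which sends
the $w_\gamma$ to the unit vectors. For $a\in c_0(\Gamma)$ and $k$ even, put
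$$m_k(a)=\inf_{\gamma_0\in\Gamma}\ \sup\{|a_\gamma|\;;\;\gamma\ne\gamma_0,\
k\in N_\gamma\},$$
with $\sup\emptyset=0$. Then define, pointwise on $G$,
$$\psi(a)=\sum_k\ \sum_{\gamma\,;\,k\in N_\gamma}\sign(a_\gamma)
\big(|a_\gamma|-m_k(a)\big)_+\,e^\gamma_k.$$
Each coefficient is a $2$-Lipschitz function of $a$, and for given $k$ and $a$
at most one of them is nonzero. Thus $\psi$ is $4$-Lipschitz into
$\ell_\infty(G;\Cdb)$. If $a$ is finitely supported, then $m_k(a)=0$ for large
$k$, and so $\psi(a)-\sum a_\gamma w_\gamma\in Z_0$. By density, $\psi$ takes
its values in $X$ and $q\circ\psi$ is the identity. Therefore
$(z,a)\mapsto z+\psi(a)$ is a Lipschitz isomorphism from
$Z\oplus_\infty c_0(\Gamma)$ onto $X$, with inverse
$x\mapsto(x-\psi(qx),qx)$.

\medskip By (\ref{trace}), $X$ will fail the $\mathcal S$-AP if $\tr(T)=0$ for
every operator $T$ on $X$ with separable range. Suppose that $\tr(T)\neq0$ for
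such a $T$. Then there are $\delta>0$ and $j_k\in J_k$ such that
$y_k=Te_{j_k}$ has norm at least $\delta$ for large $k$. The sequence $(y_k)$
is weakly null, so $\liminf\dist(y_k,E)\ge\delta/2$ for each finite dimensional
subspace $E$ of $X$. Let $(E_n)$ be an increasing sequence of finite
dimensional subspaces with dense union in $\overline{T(X)}$. If $n(k)$ tends to
infinity slowly enough, the Hahn-Banach theorem gives $y^*_k\in B_{X^*}$
vanishing on $E_{n(k)}$, with $y^*_k(y_k)\ge\delta/3$ for large $k$. Then
$\mu_k=\frac6\delta T^*y^*_k$ is weak$^*$ null in $X^*$, and
$\mu_k(e_{j_k})\ge2$ for large $k$. So $d=(j_k,z^*_k)_k$ belongs to
$\mathcal D$, where $z^*_k$ is the restriction of $\mu_k$ to $Z$.

Extend $z^*_k$ to $c_0(G;\Cdb)$. The extension is given by a summable function
on $G$, and so it defines a functional $\nu_k$ on $X$. As $\mu_k-\nu_k$
vanishes on $Z$, it comes from an element of $\ell_1(\Gamma)$. Hence it
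vanishes at all but countably many $w_\gamma$. We can thus find $r\in\Rdb$ such
that $\gamma=(d,r)$ satisfies $\mu_k(w_\gamma)=\nu_k(w_\gamma)$ for all $k$.
Now (\ref{hump}) yields
$$\forall k\in N_\gamma\ \ \mu_k(w_\gamma)=\sum_{l\in N_\gamma}
z^*_k(e^\gamma_l)\ge\frac12,$$
which is impossible since $(\mu_k)$ is weak$^*$ null.
\end{proof}

\section{A retract which forces linear universality}\label{universal}

Theorem \ref{linear} and formula (\ref{trace}) produce operators with nonzero
trace which factor through a given space. We now change the norm of $Z_0$ so
that all operators with nonzero trace are large. The new norm is of the tree
type used by G.~Schechtman \cite{S}, with a coding in the manner of B.~Maurey
and H.P.~Rosenthal \cite{MR}.

\begin{Thm}\label{univ}
There is a separable Banach space $V$ with the following property. If $V$ is a
Lipschitz retract of a separable Banach space $Y$, then every separable Banach
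space with the bounded approximation property is linearly isomorphic to a
complemented subspace of $Y$.
\end{Thm}

\begin{proof}
By results of A.~Pe\l czy\'nski \cite{P1,P2}, there is a space $U$ with a basis
$(u_m)$ which contains a complemented copy of every separable space with the
bounded approximation property. We may take $(u_m)$ normalized and monotone, so
that its coordinate functionals have norm at most $2$. It suffices to factor
$Id_U$ through $Y$.

For even $k\ge2$, let $P_k$ be the finite set of pairs
$$p=(e_p,\alpha_p)=\big(\cos\theta\,e_j+\sin\theta\,e_l,\
\cos\theta\,\alpha_j+\sin\theta\,\alpha_l\big),$$
where $j\ne l$ are in $J_k$ and $\theta\in[0,\frac\pi2]$ is a multiple of
$\frac\pi{2k}$. We have $\alpha_p(e_p)=1$, $\|e_p\|_\infty\le2$ and
$|\alpha_p(x)|\le2\max_{G_k}|x|$. If $p\in P_k$ and $q\in P_{k'}$ with
$k\ne k'$, then $e_p$ and $e_q$ have disjoint supports and $\alpha_q(e_p)=0$.

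Let $P=\bigcup P_k$. Fix a map $\rho$ from the positive even integers to
$P\cup\{\emptyset\}$ which takes each value infinitely often, and such that
$\rho(k)\in\{\emptyset\}\cup\bigcup_{k'<k}P_{k'}$. A {\it chain} is a finite or
infinite sequence of pairs $p_m\in P_{k_m}$ with $\rho(k_1)=\emptyset$ and
$\rho(k_{m+1})=p_m$. We call the $k_m$ its levels. They increase, and the
single integer $k_m$ determines $m$ and $p_1,\dots,p_{m-1}$. For $x\in\Cdb^G$,
let
$$\|x\|=\max\Big(\|x\|_\infty,\ \sup\Big\|\sum_{m=1}^n\alpha_{p_m}(x)u_m
\Big\|_U\Big),$$
where the supremum runs over all finite chains. We define $V$ as the closure of
$Z_0$ in the Banach space of functions for which this norm is finite. The space
$V$ is separable and contained in $c_0(G;\Cdb)\cap\tilde Z$. Three consecutive
integers include at most two even ones, so (\ref{trace}) holds for $W=V$.

\medskip Let $(p_m)$ be an infinite chain, with levels $(k_m)$. The formula
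$Rx=\sum\alpha_{p_m}(x)u_m$ defines an operator $R:V\to U$ of norm at most $1$.
We claim that $Lu_m=e_{p_m}$ defines an operator $L:U\to V$. Indeed, let
$u=\sum a_mu_m$ be a finite sum of norm $1$ and $x=\sum a_me_{p_m}$. Then
$\|x\|_\infty\le4$. Let $(q_1,\dots,q_n)$ be a chain. If none of its levels is
among the $k_m$, then all the $\alpha_{q_m}(x)$ vanish. Otherwise, let $q_s$ be
its last term whose level is among the $k_m$. This level must be $k_s$, and
$q_m=p_m$ for $m<s$. Hence
$$\Big\|\sum_{m=1}^n\alpha_{q_m}(x)u_m\Big\|_U=\Big\|\sum_{m<s}a_mu_m
+a_s\alpha_{q_s}(e_{p_s})u_s\Big\|_U\le1+2\cdot4,$$
and $\|L\|\le9$.

\medskip Assume now that $V$ is a Lipschitz retract of a separable space $Y$.
We apply Theorem \ref{linear} to the compact set $K_0$, with $X_0=V$, $Y_0=Y$
and $\eps=\frac16$. By (\ref{trace}), $\sum c_i\tr(B_iA_i)\ge\frac12$. So there
are operators $A:V\to Y$ and $B:Y\to V$ such that $T=BA$ has trace
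$t=\tr(T)\ge\frac12$.

For each even $k$, choose $j\ne l$ in $J_k$ with
$\alpha_j(Te_j)\le\tr_k(T)\le\alpha_l(Te_l)$. The function
$$\theta\mapsto(\cos\theta\,\alpha_j+\sin\theta\,\alpha_l)
\big(T(\cos\theta\,e_j+\sin\theta\,e_l)\big)$$
takes the value $\tr_k(T)$ on $[0,\frac\pi2]$, and its Lipschitz constant is
bounded independently of $k$. We can therefore pick $p(k)\in P_k$ such that
\begin{equation}\label{diag}
\lim_k\alpha_{p(k)}(Te_{p(k)})=t.
\end{equation}
Since $V\subset c_0(G;\Cdb)$, the sequence $(\alpha_{p(k)})$ is weak$^*$ null in
$V^*$. Besides, for a given $p\in P\cup\{\emptyset\}$, a chain has at most one
level in $\rho^{-1}(p)$. So $\|\sum a_ke_{p(k)}\|\le4\max|a_k|$ for finite sums
over $k\in\rho^{-1}(p)$, and the sequence $(e_{p(k)})_{k\in\rho^{-1}(p)}$ is
weakly null in $V$.

Put $p_0=\emptyset$. We choose inductively $p_m=p(k_m)$, with $k_m$ in
$\rho^{-1}(p_{m-1})$. By (\ref{diag}) and the last two remarks, we can take
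$k_m$ so large that the $2m-1$ numbers
$$|\alpha_{p_m}(Te_{p_m})-t|,\qquad|\alpha_{p_m}(Te_{p_r})|,\qquad
|\alpha_{p_r}(Te_{p_m})|\qquad(1\le r<m)$$
have sum at most $2^{-m-3}$. Let $R$ and $L$ be the operators associated with
the chain $(p_m)$. In the basis $(u_m)$, the absolute values of the matrix
entries of $RTL-t\,Id_U$ have sum at most $\frac18$. Hence
$\|RTL-t\,Id_U\|\le\frac14<t$. Thus $RTL=(RB)(AL)$ is invertible, and $Id_U$
factors through $Y$.
\end{proof}

\begin{Cor}
If $V$ is a Lipschitz retract of a Banach space $Y$, then $Y$ contains a
linearly isomorphic copy of every separable Banach space. This applies in
particular when $Y$ is Lipschitz isomorphic to $V\oplus X$ for some Banach
space $X$.
\end{Cor}

\begin{proof}
Let $f:V\to Y$ be Lipschitz with a Lipschitz left inverse. Then $V$ is a
Lipschitz retract of the closed linear span of $f(V)$, which is separable. By
Theorem \ref{univ}, this subspace contains a copy of $C([0,1])$. The
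Banach-Mazur theorem completes the proof.
\end{proof}

\noindent {\bf Questions.} Our methods do not decide the following.

(1) Is the existence of a Schauder basis, or of a finite dimensional
decomposition, a Lipschitz invariant?

(2) Let $X$ be a separable space without the bounded approximation property. Is
there a separable space $V_X$ such that each separable Banach space admitting
$V_X$ as a Lipschitz retract contains a complemented copy of $X$?

\begin{thebibliography}{99}

\bibitem{A} I.~Aharoni, \emph{Every separable metric space is Lipschitz
equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{AL} I.~Aharoni and J.~Lindenstrauss, \emph{Uniform equivalence between
Banach spaces}, Bull. Amer. Math. Soc. 84 (1978), 281--283.

\bibitem{AmL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly
compact sets in Banach spaces}, Ann. of Math. 88 (1968), 35--46.

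\bibitem{AP} \emph{Approximation properties of Banach spaces and their
Lipschitz-free spaces}, preprint (2026), arXiv:2612.10642.

\bibitem{BB} S.~Berrios and G.~Botelho, \emph{Approximation properties
determined by operator ideals and approximability of homogeneous polynomials
and holomorphic functions}, Studia Math. 208 (2012), 97--116.

\bibitem{CJ} G.~Choi and M.~Jung, \emph{The Lipschitz bounded approximation
property for operator ideals}, arXiv:2107.03728.

\bibitem{D} A.M.~Davie, \emph{The approximation problem for Banach spaces},
Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{GK} G.~Godefroy and N.J.~Kalton, \emph{Lipschitz-free Banach spaces},
Studia Math. 159 (2003), 121--141.

\bibitem{HM} S.~Heinrich and P.~Mankiewicz, \emph{Applications of ultrapowers
to the uniform and Lipschitz classification of Banach spaces}, Studia Math. 73
(1982), 225--251.

\bibitem{J} M.~Johanis, \emph{Approximation of Lipschitz mappings}, Serdica
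Math. J. 29 (2003), 141--148.

\bibitem{JMS} W.B.~Johnson, B.~Maurey and G.~Schechtman, \emph{Non-linear
factorization of linear operators}, Bull. London Math. Soc. 41 (2009),
663--668.

\bibitem{L} J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces},
Michigan Math. J. 11 (1964), 263--287.

\bibitem{MR} B.~Maurey and H.P.~Rosenthal, \emph{Normalized weakly null
sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem{O1} OpenAI, \emph{Lipschitz equivalent separable Banach spaces need
not be linearly isomorphic}, preprint (2026), github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Bi-Lipschitz absorption of $c_0$ without a linear
copy of $c_0$}, preprint (2026), github.com/openai/math.

\bibitem{P1} A.~Pe\l czy\'nski, \emph{Universal bases}, Studia Math. 32 (1969),
247--268.

\bibitem{P2} A.~Pe\l czy\'nski, \emph{Any separable Banach space with the
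bounded approximation property is a complemented subspace of a Banach space
with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem{S} G.~Schechtman, \emph{On Pe\l czy\'nski's paper ``Universal
bases''}, Israel J. Math. 22 (1975), 181--184.

\end{thebibliography}

\end{document}
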